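\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\bd}{{\mathbf d}}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Secant varieties of projective bundles over $\P^n$]
{Secant varieties of projective bundles over $\P^n$ and Waring's problem for forms of different degrees}
\author{Claude}
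\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the projective bundle $\P(\cO(d_1)\oplus\dots\oplus\cO(d_k))$ over $\P^n$, and let $d=\max d_i\ge4$. For all but finitely many pairs $(n,d)$, we determine the dimension of every secant variety of $X$. There is no restriction on $k$ or on the other degrees. This gives the simultaneous Waring rank of $k$ general forms of degrees $d_1,\dots,d_k$, and so extends the Alexander--Hirschowitz theorem to polynomial vectors. The dimension is the minimum of two parameter counts and of a third number, which comes from the Hilbert function of a complete intersection and produces infinite families of defective cases.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}
The $s^{\mathrm{th}}$ {\it secant variety} $\sigma_s(X)$ of a complex projective variety $X$ is the closure of the set of points that lie in the span of $s$ points of $X$. One calls it {\it defective} if it is a proper subvariety of dimension less than $s(\dim X+1)-1$. Alexander and Hirschowitz~\cite{AH} found the dimensions of all secant varieties of Veronese varieties. Their theorem tells us how many powers of linear forms are needed to write one general form.

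The same question for several forms is also classical. Given forms $f_1,\dots,f_k$ of positive degrees $\bd=(d_1,\dots,d_k)$ in $n+1$ variables, one looks for linear forms $\ell_1,\dots,\ell_s$ and scalars $u_{ij}$ such that
\[
 f_i=u_{i1}\ell_1^{d_i}+\dots+u_{is}\ell_s^{d_i}\qquad(i=1,\dots,k).
\]
The least possible $s$ is the {\it simultaneous rank} of the vector $(f_1,\dots,f_k)$. The vectors of rank at most one form the cone over
\[
 X_{n,\bd}=\P\bigl(\cO_{\P^n}(d_1)\oplus\dots\oplus\cO_{\P^n}(d_k)\bigr),
\]
so the problem is to compute $\dim\sigma_s(X_{n,\bd})$.

If all the degrees equal $d$, then $X_{n,\bd}$ is $\P^{k-1}\times\P^n$ embedded by $\cO(1,d)$. We refer to~\cite{CaCh} for the history of this case. For $d=2$, Abo and Brambilla~\cite{AB} proved non-defectivity in two ranges of $s$ and conjectured the list of exceptions; see also~\cite{DK}. For $d\ge3$, the dimension is known outside an interval of values of $s$ around the expected generic rank~\cite{BCC,BC,ABGO}.

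Much less is known for different degrees. The case $n=1$ is that of rational normal scrolls and is settled in~\cite{CJ,CR}. For $n\ge2$, the varieties $X_{n,\bd}$ have been studied mainly in connection with uniqueness of decompositions~\cite{AGMO,An,BG,CQU}. To our knowledge, no formula for their secant dimensions has been proved.

Throughout the paper $n\ge2$ and $N(d)=\binom{n+d}{n}$. We call $s$ {\it critical} if
\[
 s=N(a)-c\quad\mbox{with $a\ge1$ and $0<c<n$.}
\]
In this case $a$ and $c$ are unique, and $s$ general points of $\P^n$ lie on a positive-dimensional complete intersection $\Gamma$ of $c$ hypersurfaces of degree $a$. The Hilbert function $h$ of $\Gamma$ is given by $\sum_d h(d)z^d=(1-z^a)^c/(1-z)^{n+1}$. Put
\[
 D_1=\sum_{i=1}^kN(d_i),\qquad
 D_2=sn+\sum_{i=1}^k\min\{s,N(d_i)\},\qquad
 D_3=sc+\sum_{i=1}^kh(d_i),
\]
with the convention that $D_3=\infty$ if $s$ is not critical. Our main result is the following:

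\begin{theorem}
\label{th:main}
There is an absolute constant $C$ such that, for all $n\ge2$, all $k$, all $\bd$ and all $s\ge Cn^2$,
\begin{equation}
\label{eq:formula}
 \dim\sigma_s(X_{n,\bd})=\min\{D_1,D_2,D_3\}-1 .
\end{equation}
\end{theorem}

The smaller values of $s$ are easy once one of the degrees is at least four, and we obtain:

\begin{corollary}
\label{cor:all}
Let $d=\max d_i\ge4$. Apart from finitely many pairs $(n,d)$, the following hold.
\begin{itemize}
\item[(i)] Formula \eqref{eq:formula} is true for every $s$.
\item[(ii)] The simultaneous rank of general forms of degrees $d_1,\dots,d_k$ is the least $s$ such that
\[
 \sum_{i}\max\{N(d_i)-s,0\}\le sn
\]
and such that, if $s$ is critical, also $\sum_i\bigl(N(d_i)-h(d_i)\bigr)\le sc$.
\end{itemize}
In particular, both hold in any number of variables once $d$ exceeds an absolute constant.
\end{corollary}

For equal degrees, this shows that $\P^{k-1}\times\P^n$ embedded by $\cO(1,d)$, $d\ge4$, has only the unbalanced defects of~\cite{CGG}, for every $k$ and all but finitely many $(n,d)$. This is the behavior conjectured in~\cite{AB2}. For different degrees, $D_3$ gives further defective families (Example~\ref{ex:new}). The same number also accounts for most of the classical exceptions (Remark~\ref{rem:classical}).

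Away from the critical values, the proof gives an explicit constant and applies to multihomogeneous forms. Let $Y$ be a product of projective spaces of dimension $n$. Let $L_1,\dots,L_k$ be globally generated line bundles on $Y$, and let $X$ be the image of $\P(L_1\oplus\dots\oplus L_k)$ under its tautological linear system.

\begin{theorem}
\label{th:multi}
Let $s\ge20000\,n^2$ and $N_i=h^0(L_i)$. Suppose that each $L_i$ with $N_i>s$ has degree at least $3$ on every factor and satisfies $N_i\ge s+n$. Then
\[
 \dim\sigma_s(X)=\min\Bigl\{\sum_iN_i,\ sn+\sum_i\min\{s,N_i\}\Bigr\}-1 .
\]
\end{theorem}

We start from the splitting technique of~\cite[Section 2]{AB} and~\cite{AOP}, which hands each tangent space to one of the $k$ forms. Since a tangent space cannot be divided, this loses up to $n-1$ dimensions for each form. The proof recovers the loss as follows.
\begin{itemize}
\item[(i)] We let small groups of points collide. The limit of their tangent spaces consists of a fixed part and of some vectors that are {\it general} in a larger space.
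\item[(ii)] Rado's theorem on general vectors then reduces the exact statement to two statements with room to spare. In the first the general vectors are omitted, and in the second the whole larger space is added. Both can be proved by splitting.
\end{itemize}
These tools are set up in Section~\ref{sec:splitting}, and Theorem~\ref{th:multi} is proved in Section~\ref{sec:noncritical}. In Section~\ref{sec:critical} we treat critical $s$. There the argument has to be carried out on $\Gamma$, which is not homogeneous, and we specialize $\Gamma$ to an intersection of Fermat type.

Two of the ingredients come from earlier work. Lemma~\ref{lem:stationary} is a version for several families of the stationarity argument of \AA dlandsvik~\cite{Ad}, Nenashev~\cite{Ne}, and Taveira Blomenhofer and Casarotti~\cite{BC}. Collisions of fat points are an established tool in interpolation~\cite{Ev,Ga,GO}, and the limit of three double points in the plane is well known.

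The method has limits. It does not reach the conjecture of~\cite{AB} on quadrics, where $s$ is at most about $n^2/2$. Nor do we compute $C$ or the finite set of pairs left out of Corollary~\ref{cor:all}. In Section~\ref{sec:conjecture} we conjecture that this set is empty.

\section{Splitting and Collisions}
\label{sec:splitting}
Let $Y$, $L_i$ and $N_i$ be as above, and let $V_i=H^0(L_i)^*$. The product $G$ of the special linear groups of the factors of $Y$ acts irreducibly on each $V_i$. We set
\[
 M=10n .
\]

On a standard chart $\C^n\subset Y$, the sections of $L_i$ are polynomials. Let $\delta_y$ be evaluation at $y\in\C^n$. A {\it condition} is a finite-dimensional space $F$ of linear combinations of derivatives of $\delta_y$, and its {\it size} is $\dim F$. A condition maps to every $V_i$. Our conditions have order at most $3$, so they inject into $V_i$ if $L_i$ has degree at least $3$ on every factor. For $u\in\C^k$ we write
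\[
 u\otimes F=\{(u_1\phi,\dots,u_k\phi)\mid\phi\in F\}\subset V_1\oplus\dots\oplus V_k ,
\]
and $\C^k\otimes F$ denotes the sum of these spaces over all $u$.

Let $T_y=\langle\delta_y,\partial_1\delta_y,\dots,\partial_n\delta_y\rangle$. For general $y_1,\dots,y_s\in Y$, general $u_j\in\C^k$ and $t\le s$, put
\[
 U(t)=\sum_{j=1}^s\C^k\otimes\delta_{y_j}+\sum_{j=1}^tu_j\otimes T_{y_j}.
\]
The cone over $X$ is the closure of the set of vectors $u\otimes\delta_y$. Hence Terracini's lemma gives
\[
 \dim\sigma_s(X)=\dim U(s)-1 .
\]
A summand $V_i$ with $N_i\le s$ is contained in $U(0)$ and can be set aside.

\begin{definition}
Fix $s$, and suppose that $e_i=N_i-s\ge0$ for all $i$. We say that {\it $P(t)$ is true} for $L_1,\dots,L_k$ if
\[
 \dim U(t)=ks+\min\Bigl\{tn,\sum_ie_i\Bigr\}.
\]
\end{definition}

The inequality $\le$ always holds.

\begin{remark}
\label{rem:split}
Divide the summands into groups, and specialize each $u_j$ so that it is zero or has non-zero coordinates in one group only. Then $U(t)$ becomes the direct sum of the corresponding spaces for the groups. By semicontinuity, $\dim U(t)$ is at least the sum of their dimensions. This is the splitting of~\cite{AB}. In particular, $P(t)$ is true if it is true for a subcollection with $\sum e_i\ge tn$.
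\end{remark}

We first study a single summand. Let $\cF_1,\dots,\cF_l$ be irreducible families of subspaces of a vector space $V$. Write $|\cF_i|$ for the dimension of the members of $\cF_i$, and assume that $\sum|\cF_i|\le M$. For a vector $\bt=(t_1,\dots,t_l)$ of non-negative integers, let $A(\bt)$ be the sum of $t_i$ general members of each $\cF_i$. Put $|\bt|=\sum t_i|\cF_i|$, and write $\bt+\nu$ for $(t_1+\nu,\dots,t_l+\nu)$. For a subspace $W\subset V^*$, let $r_i(W)$ be the rank of the pairing of $W$ with a general member of $\cF_i$. Define
\[
 \psi_\bt(W)=\codim W+\sum_it_i\,r_i(W),\qquad\psi(\bt)=\min_W\psi_\bt(W).
\]
The numbers $|\bt|$ and $\psi(\bt)$ also make sense for real $t_i\ge0$.

The function $\psi_\bt$ is submodular, so a sum of two minimizing subspaces is again minimizing. Therefore {\it the largest minimizing subspace is invariant under every linear automorphism that preserves the families.}

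\begin{lemma}
\label{lem:stationary}
For every $\bt$ there is an integer $\nu$ with $0\le\nu\le M$ such that $\dim A(\bt+\nu)\ge\psi(\bt+\nu)$. Consequently:
\begin{itemize}
\item[(i)] If $\psi(\bt+\nu)\ge|\bt+\nu|$ for $0\le\nu\le M$, then the sum $A(\bt)$ is direct.
\item[(ii)] There is a $\bt'\ge0$ with $t_i-M\le t_i'\le t_i$ for all $i$ and $\dim A(\bt)\ge\psi(\bt')$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\kappa_i(\nu)=\dim F\cap A(\bt+\nu)$ for a further general $F\in\cF_i$. These numbers do not decrease with $\nu$, and their sum is at most $M$. So for some $\nu\le M$ we have $\kappa_i(\nu)=\kappa_i(\nu+1)$ for all $i$.

Let $A=A(\bt+\nu)$, and let $A'$ be obtained by replacing one summand of $A$ with a new general member of its family. Then $A+A'$ lies in a general sum $A''$ of type $\bt+\nu+1$. Comparing dimensions gives $F\cap A=F\cap A''=F\cap A'$. Replacing the summands one at a time, we see that $K_F=F\cap A$ depends only on $F$.

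Let $K$ be the span of the spaces $K_F$, for general $F$ in all the families. Finitely many of them span $K$, so a general $A$ contains $K$. Now let $F$ be a summand of $A$, and replace it to get $A'$. Then $A'$ contains $K$ and all the other summands, and $F\cap A'=K_F\subset K$. Thus the images of the summands in $V/K$ are independent, and $\dim A=\psi_{\bt+\nu}(K^\perp)$.

Statement (i) follows at once. For (ii), omit the families with $t_i<M$, and apply the first assertion to the others with multiplicities $t_i-M$.
\end{proof}

We now list the conditions that will occur. Let $Z\subset Y$ be a smooth irreducible subvariety of dimension $\gamma$, and let $y\in Z$. Take local analytic coordinates centered at $y$ in which $Z=\{z_{\gamma+1}=\dots=z_n=0\}$. Put $T_y^Z=\langle\delta_y,\partial_1\delta_y,\dots,\partial_\gamma\delta_y\rangle$. If $\gamma\ge2$, let $\Pi=\langle\partial_1,\partial_2\rangle$ and put
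\[
 B=\langle\delta_y,\partial_1\delta_y,\partial_2\delta_y\rangle,\qquad
 O^-=B+\sum_{i\le\gamma}\partial_iB,\qquad
 O^+=O^-\oplus(S^3\Pi)\delta_y .
\]
Their sizes are $3$, $3\gamma$ and $3\gamma+4$. By the chain rule and the Leibniz rule, they depend only on $Z$ and on the flag $(y,\Pi)$, and not on coordinates or trivializations. Each is contained in the condition $O^+$ defined by the same flag with $Z=Y$.

Finally, let $Q$ be the sum of $T_y$ and a general $(2n-1)$-dimensional space of second derivatives of $\delta_y$. This makes sense because $\binom{n+1}{2}\ge2n-1$. For $Z=Y$, all these conditions move in irreducible $G$-invariant families.

\begin{lemma}
\label{lem:single}
Let $V=H^0(L)^*$ have dimension $N$, where $L$ has degree at least $3$ on every factor. Let $Z=Y$, and take general conditions of total size $\Sigma$, of the types $\delta$, $B$, $T$ and at most one of the types $O^-$, $O^+$, $Q$.
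\begin{itemize}
\item[(i)] They are independent in $V$ if $\Sigma\le N-M^2$, and they span $V$ if $\Sigma\ge N+M^2$.
\item[(ii)] If at least $2M^2$ of them have type $\delta$, then their span has dimension $\min\{\Sigma,N\}$.
\item[(iii)] For each $W\subset V^*$, the pairing of $W$ with a general $O^+$ has rank at least $(3n+4)\dim W/N$.
\end{itemize}
\end{lemma}
\begin{proof}
The sizes of the types add up to at most $4n+9\le M$. Since $V$ is irreducible, $\psi_\bt$ attains its minimum at $0$ or at $V^*$. Hence $\psi(\bt)=\min\{N,|\bt|\}$. Now (i) follows from Lemma~\ref{lem:stationary}. For (iii), take the single family $O^+$ with multiplicity $N/(3n+4)$.

For (ii), remove $2M^2$ conditions of type $\delta$. If the rest have total size at most $N-M^2$, they are independent. Otherwise, (i) applied to a subcollection shows that their span has codimension at most $M^2+M\le2M^2$. In both cases the claim follows, because a general $\delta_y$ lies outside any given proper subspace.
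\end{proof}

Rado's theorem~\cite{Ra} says that general vectors, one from each of the subspaces $P_1,\dots,P_m$, span a space of dimension $\min_I\bigl(\dim\sum_{i\in I}P_i+m-|I|\bigr)$. We use it in the following form.

\begin{lemma}
\label{lem:rado}
Suppose that $\dim(A+\sum_{i\in I}P_i)$ depends only on $|I|$, for $I\subset\{1,\dots,m\}$. Then $A$ and $r$ general vectors from each $P_i$ span a space of dimension
\[
 \min\Bigl\{\dim A+rm,\ \dim\Bigl(A+\sum_{i=1}^mP_i\Bigr)\Bigr\}.
\]
\end{lemma}
\begin{proof}
Write $f(|I|)=\dim(A+\sum_{i\in I}P_i)$. By Rado's theorem, the dimension is the minimum of $f(j)+r(m-j)$ over $0\le j\le m$. Submodularity of dimension makes $f$ concave, so the minimum is attained at $j=0$ or $j=m$.
\end{proof}

\begin{lemma}
\label{lem:triangle}
Let $\gamma\ge2$, and let $v_1,v_2,v_3$ be general points of the $(z_1,z_2)$-plane. As $\varepsilon\to0$, the span of the $\delta_{\varepsilon v_j}$ tends to $B$. The sum of the $T^Z_{\varepsilon v_j}$ tends to $O^-\oplus H\delta_y$, where $H$ is a general three-dimensional subspace of $S^3\Pi$.
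\end{lemma}
\begin{proof}
The first claim is clear, and it shows that the directions $\partial_3,\dots,\partial_\gamma$ contribute $\partial_3B,\dots,\partial_\gamma B$. So we may assume that $\gamma=2$.

Write $\delta_v=\exp(v\cdot\partial)\delta_y$. The limit is then spanned by the lowest order terms of the elements of $\sum_jT^Z_{v_j}$, which has dimension $9$. No conic is singular at three non-collinear points, so all six terms of order at most $2$ occur. The only cubic singular at these points is the triangle that they span. Hence the remaining three terms have order $3$, and they span the annihilator of the leading form of this cubic. That form is the product of the leading forms of the three sides, so it is a general binary cubic.
\end{proof}

We combine the last two lemmas in a setting that covers both of the following sections. Let $y_1,\dots,y_s$ be general points of $Z$, where $\gamma\ge2$, and let
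\[
 U=\sum_{j=1}^s\C^k\otimes\delta_{y_j}+\sum_{j=1}^su_j\otimes F_j,\qquad
 F_j\in\{\langle\delta_{y_j}\rangle,\ T^Z_{y_j},\ T_{y_j}\}.
\]
Some of the $u_j$ may be fixed coordinate vectors. The others are general, and we call their indices {\it movable}. The {\it weight} of $j$ is $\dim F_j-1$. Let $w$ be the total weight of the movable indices.

Choose $m$ disjoint triples of movable indices with $F_j=T^Z_{y_j}$. Define $U^\pm$ by replacing the terms of each triple with $\C^k\otimes B+u\otimes O^\pm$, where $u$ and the flag are general. A triple has weight $3\gamma-3$ in $U^-$ and weight $3\gamma+1$ in $U^+$.

The triples and the other movable indices are called {\it items}. Each has weight at most $M$, and their total weight is $w^-=w-3m$ or $w^+=w+m$. To {\it send} an item to $V_i$ is to specialize its vector $u$ to the $i^{\mathrm{th}}$ coordinate vector. Items that are not sent anywhere get $u=0$. After such a specialization, $U^\pm$ is a direct sum of subspaces $U_i^\pm\subset V_i$.

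\begin{proposition}
\label{prop:pack}
Let $b_i$ and $0\le\mu_i\le f_i$ be integers, and let $m=2(kM+\sum\mu_i)$. Suppose that, for both signs, whenever the items sent to $V_i$ have total weight $\lambda$,
\[
 \dim U_i^\pm\ge
 \begin{cases}
 b_i+\lambda&\mbox{if }\lambda\le f_i-\mu_i,\\
 b_i+f_i&\mbox{if }f_i+\mu_i\le\lambda\le f_i+\mu_i+M.
 \end{cases}
\]
Then $\dim U\ge\sum b_i+\min\{w,\sum f_i\}$.
\end{proposition}
\begin{proof}
Give the three members of each triple the same general $u$, and let their points collide as in Lemma~\ref{lem:triangle}. The limit of $U$ contains $U^-$ and three general vectors from each of the $m$ spaces $u\otimes(S^3\Pi)\delta_y$. The triples are interchangeable, so Lemma~\ref{lem:rado} applies and gives
\begin{equation}
\label{eq:pm}
 \dim U\ge\min\{\dim U^-+3m,\ \dim U^+\}.
\end{equation}

Put $b=\sum b_i$ and $f=\sum f_i$. Send the items one at a time, keeping the weight in each $V_i$ at most $f_i-\mu_i$. If some item fits nowhere, then each $V_i$ already has weight more than $f_i-\mu_i-M$. Hence
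\begin{equation}
\label{eq:greedy}
 \dim U^\pm\ge b+\min\{w^\pm,\ f-m/2\}.
\end{equation}
In particular, $\dim U^-+3m\ge b+\min\{w,f\}$.

If $w\le f-m/2$, then \eqref{eq:greedy} also gives $\dim U^+\ge b+w$. Otherwise $w^+>f+m/2=\sum(f_i+\mu_i+M)$. We can then load each $V_i$ in turn until its weight reaches $f_i+\mu_i$, and we get $\dim U^+\ge b+f$. The claim now follows from \eqref{eq:pm}.
\end{proof}

\section{Secant varieties of projective bundles: Non-critical Case}
\label{sec:noncritical}
In this section $Z=Y$, every $L_i$ has degree at least $3$ on each factor, and $e_i\ge0$. We first prove $P(t)$ when $t$ is large compared with $k$, and then when $t$ is small compared with $s$. Splitting reduces the general case to these two.

\begin{proposition}
\label{prop:many}
If $24(kM+3M^2)\le t\le s$, then $P(t)$ is true.
\end{proposition}
\begin{proof}
Call $i$ {\it large} if $e_i>sn/2$. If there are at least three large indices, Remark~\ref{rem:split} allows us to keep three of them and discard all other summands. So we may assume that at most three indices are large.

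We apply Proposition~\ref{prop:pack} with $b_i=s$, $f_i=e_i$ and $w=tn$. Take $\mu_i=M^2$ for large $i$, and $\mu_i=0$ otherwise. Then $3m\le t/4$, so there are enough indices to form the triples.

If weight $\lambda$ is sent to $V_i$, then $U_i^\pm$ is spanned by general conditions of types $\delta$, $B$, $T$, $O^\pm$, of total size $s+\lambda$. For large $i$, the hypothesis of Proposition~\ref{prop:pack} is Lemma~\ref{lem:single}~(i). For the other $i$, we only have to consider $\lambda\le sn/2+M$. Then at most $s/2+M$ conditions have type $T$, so at least
\[
 s-3m-s/2-M\ge s/4-M\ge2M^2
\]
have type $\delta$. Thus Lemma~\ref{lem:single}~(ii) applies.
\end{proof}

\begin{proposition}
\label{prop:few}
If $e_i\ge n$ for all $i$ and $t+kn+2M^2\le s$, then $P(t)$ is true.
\end{proposition}
\begin{proof}
We keep $2M^2$ of the points $y_j$ with $j>t$ general throughout, so that Lemma~\ref{lem:single}~(ii) applies in every summand. Let $q_i=\lfloor e_i/n\rfloor\ge1$ and $q=\sum q_i$. If $t\le q$, send at most $q_i$ tangent spaces to each $V_i$. If $t\ge q+k$, send $q_i+1$. This proves $P(t)$ in these two cases, so assume that $q<t<q+k$.

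For each $j\le k$, choose a general basis $v_1,\dots,v_n$ of $\C^n$. Move $n$ of the points of index greater than $t$ to $y_j+\varepsilon v_1,\dots,y_j+\varepsilon v_n$, using different points for different $j$. As $\varepsilon\to0$, the limit of $U(t)$ contains
\[
 A=\sum_{j\le k}\C^k\otimes T_{y_j}+\sum_{k<j\le t}u_j\otimes T_{y_j}+\sum\C^k\otimes\delta_{y_j},
\]
where the last sum is over the points that were not moved. The limit also contains the $kn$ vectors
\[
 u_j\otimes\partial_{v_l}^2\delta_{y_j}
 =\lim_{\varepsilon\to0}2\varepsilon^{-2}\,u_j\otimes
 \bigl(\delta_{y_j+\varepsilon v_l}-\delta_{y_j}-\varepsilon\partial_{v_l}\delta_{y_j}\bigr).
\]
Squares span $S^2\C^n$, and minors are multilinear. Hence these vectors give the same rank modulo $A$ as $n$ general vectors from each $P_j=u_j\otimes(S^2\C^n)\delta_{y_j}$. By Lemma~\ref{lem:rado},
\[
 \dim U(t)\ge\min\Bigl\{\dim A+kn,\ \dim\Bigl(A+\sum_{j\le k}P_j\Bigr)\Bigr\}.
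\]

Since $q-k<t-k<q$, we can send the remaining $t-k$ tangent spaces so that $V_i$ receives $q_i$ or $q_i-1$ of them. Lemma~\ref{lem:single}~(ii) gives $\dim A=ks+(t-k)n$. Now send $P_i$ to $V_i$ as well. Then $V_i$ receives a condition of type $Q$ at $y_i$, and the total size there is at least $s+(q_i-1)n+2n-1\ge N_i$. So $A+\sum P_j$ is the whole space.
\end{proof}

\begin{theorem}
\label{th:noncritical}
If $s\ge200M^2$ and $e_i\ge n$ for all $i$, then $P(t)$ is true for every $t\le s$.
\end{theorem}
\begin{proof}
Call $i$ {\it small} if $e_i<48nM$. Suppose first that at most $n$ indices are small. By Remark~\ref{rem:split}, we may discard other indices as long as $\sum e_i\ge tn$ remains true. Afterwards $k\le t/(48M)+n+1$, and so
\[
 kM\le t/48+M^2 .
\]
If $t\ge192M^2$, then $24(kM+3M^2)\le t/2+96M^2\le t$, and Proposition~\ref{prop:many} applies. If $t<192M^2$, then $kn\le kM\le5M^2$, and Proposition~\ref{prop:few} applies.

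Now consider the general case. Among any $n$ integers there is a non-empty subcollection whose sum is divisible by $n$. So we can partition the indices into sets $I_0,I_1,\dots,I_g$ with the following properties: each set contains at most $n$ small indices, and $\sum_{i\in I_l}e_i=nq_l$ with $q_l$ an integer for $l\ge1$.

Give $q_1$ tangent spaces to $I_1$, then $q_2$ to $I_2$, and so on, stopping if they run out. Give any that remain to $I_0$. The first part of the proof applies to each group, and Remark~\ref{rem:split} yields $P(t)$.
\end{proof}

Theorem~\ref{th:multi} is the case $t=s$. Theorem~\ref{th:main} for non-critical $s$ follows too, because $N(d_i)>s\ge200M^2$ then implies $d_i\ge3$ and $N(d_i)\ge s+n$.

\section{Secant varieties of projective bundles: Critical Case}
\label{sec:critical}
From now on $Y=\P^n$ and $s=N(a)-c$ with $0<c<n$. Let $\gamma=n-c$. Let $\Gamma=\{F_1=\dots=F_c=0\}$ be a general complete intersection of forms of degree $a$. It is smooth and irreducible of dimension $\gamma$.

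Since $h(a)=s$, the forms of degree $a$ through $s$ general points of $\Gamma$ are the combinations of the $F_l$. So the points determine $\Gamma$. The tuples $(\Gamma,y_1,\dots,y_s)$ form an irreducible variety of dimension $cs+\gamma s=ns$. Therefore $s$ general points of a general $\Gamma$ are general points of $\P^n$.

Let $V_i^\Gamma\subset V_i$ be the annihilator of $I_\Gamma(d_i)$. It has dimension $h(d_i)$.

\begin{proposition}
\label{prop:upper}
For all $n$, $\bd$ and $s$, we have $\dim U(s)\le\min\{D_1,D_2,D_3\}$.
\end{proposition}
\begin{proof}
The bounds $D_1$ and $D_2$ are clear. If $s$ is critical, the spaces $\C^k\otimes\delta_{y_j}$ and $u_j\otimes T^\Gamma_{y_j}$ lie in $\bigoplus V_i^\Gamma$. Since $T^\Gamma_{y_j}$ has codimension $c$ in $T_{y_j}$, we get the bound $D_3$.
\end{proof}

\begin{example}
\label{ex:new}
Let $a\ge2$ and $s=N(a)-1$. Take $s-n$ forms of degree $a$ and one form of degree $a+1$. Then $D_1-D_3=(s-n)+(n+1)-s=1$, and
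\[
 D_2-D_3=s(n-1)+n-\frac{nN(a)}{a+1}>0 .
\]
So the parameter count predicts that $\sigma_s(X_{n,\bd})$ fills its ambient space, but it does not. By Theorem~\ref{th:main}, it is a hypersurface when $s\ge Cn^2$.
\end{example}

The normal directions to $\Gamma$ are easy to control.

\begin{lemma}
\label{lem:normal}
Suppose that $a<d_i<2a$ for all $i$, and let $g_i=N(d_i-a)$. Then $h(d_i)=N(d_i)-cg_i$. For $t$ general points of $\Gamma$, the image of $\sum_{j\le t}u_j\otimes T_{y_j}$ in $\bigoplus V_i/V_i^\Gamma$ has dimension $c\min\{t,\sum g_i\}$.
\end{lemma}
\begin{proof}
An element of $I_\Gamma(d_i)$ is uniquely of the form $\sum G_lF_l$ with $\deg G_l=d_i-a$. The $dF_l$ are independent at $y\in\Gamma$, so $T_y$ acts on this element through the $c$ values $G_l(y)$. The image is therefore the direct sum of $c$ copies of the span of the vectors $u_j\otimes\delta_{y_j}$ in $\bigoplus H^0(\cO(d_i-a))^*$. No form of degree less than $a$ vanishes on $\Gamma$. Hence these vectors are general points of an irreducible variety that spans this space.
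\end{proof}

The rest of the section proves the lower bound. Suppose that Theorem~\ref{th:main} is false. Then there is a sequence of counterexamples with $s/n^2\to\infty$, and by Section~\ref{sec:noncritical} we may assume that $s$ is always critical. Passing to a subsequence, we may assume that either $n\to\infty$, or $n$ is constant and $a\to\infty$. We may also assume that either $a=3$ throughout or $a\ge4$ throughout. {\it All assertions below refer to sufficiently late terms of this sequence.}

Let $k_0$ be the number of degrees equal to $a$. Let $d_1,\dots,d_{k_1}$ be the degrees greater than $a$. We call the corresponding summands {\it high}, and from now on the index $i$ runs over them. For these,
\[
 e_i>N(a+1)-N(a)=\frac{nN(a)}{a+1}>\frac{ns}{a+1},
\]
and in particular $e_i\ge n$. If $\sum e_i\ge sn$, then Theorem~\ref{th:noncritical} for the high summands gives $\dim U(s)=D_2$. So we may assume that $\sum e_i<sn$. This implies
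\begin{equation}
\label{eq:k1}
 k_1\le a,\qquad N(d_i)<(n+1)N(a).
\end{equation}

We record some estimates. Put $g_i=N(d_i-a)$ and
\[
 m=2k_1(M+2M^2),\qquad
 \theta=\frac{(n+1)N(a)}{N(2a)},\qquad
 \eta=\frac{(3n+4)(m+2M)}{N(a+1)} .
\]

\begin{lemma}
\label{lem:estimates}
The following hold.
\begin{itemize}
\item[(i)] If $n\to\infty$, then $\theta=O(n^{-2})$. If $n$ is constant, then $\theta\to(n+1)/2^n\le3/4$.
\item[(ii)] $d_i<2a$ and $(n+1)g_i\le\theta N(d_i)$.
\item[(iii)] $\eta\to0$ and $s/(an^2)\to\infty$. If $a\ge4$, then $s/(an^3)\to\infty$.
\item[(iv)] $e_i-ng_i\ge2M^2$.
\end{itemize}
\end{lemma}
\begin{proof}
The ratio $N(a)/N(2a)=\prod_{j=1}^n\frac{a+j}{2a+j}$ decreases with $a$, and $a\ge3$. This gives (i). Since $\theta<1$, \eqref{eq:k1} implies $d_i<2a$. Since $N(d-a)/N(d)$ increases with $d$, we get (ii).

The function $N(d)/(d+1)=\prod_{j=2}^n\frac{d+j}{j}$ increases to infinity with $d$. As $n\to\infty$, it has order $n^3$ at $d=3$ and order $n^4$ at $d=4$. Together with $m=O(an^2)$, this gives (iii).

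For (iv), let $\Delta_j=N(j)-N(j-1)$ be the number of monomials of degree $j$ in $n$ variables. Multiplying these monomials by the $a^{\mathrm{th}}$ powers of the variables shows that $\Delta_{a+j}\ge n\Delta_j$ for $j<a$. Hence
\[
 e_i-ng_i\ge\sum_{j=1}^{d_i-a}(\Delta_{a+j}-n\Delta_j)-n\ge\frac{nN(a)}{a+1}-n^2-n ,
\]
which exceeds $2M^2$ by (iii).
\end{proof}

The next lemma takes the place of the irreducibility used in Lemma~\ref{lem:single}. Fix a high summand and drop its index, writing $V$, $d$, $g$ and $N=N(d)$. We use the conditions $\delta$, $T^\Gamma$ and $T$ at points of $\Gamma$. If $\gamma\ge2$, we also use $B$ and one of $O^\pm$, for $Z=\Gamma$; these two types are called {\it special}. The five sizes add up to at most $5n+5\le M$.

\begin{lemma}
\label{lem:fermat}
Suppose that $\bt$ prescribes $p$ conditions of type $T$ and at most $m+2M$ special conditions. Then
\[
 \psi(\bt)\ge\min\{N,\ |\bt|,\ h(d)+pc\}.
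\]
\end{lemma}
\begin{proof}
As $\Gamma$ varies among smooth complete intersections, the flags on $\Gamma$ form a smooth family with irreducible fibers. So $\psi_\bt(W)$ is lower semicontinuous in $(\Gamma,W)$. Since Grassmannians are complete, $\psi(\bt)$ is lower semicontinuous in $\Gamma$. It is therefore enough to prove the bound for
\[
 \Gamma=\{[x]\in\P^n\mid(x_0^a,\dots,x_n^a)\in E\},
\]
where $E\subset\C^{n+1}$ is a general subspace of dimension $\gamma+1$. This is smooth by Bertini's theorem.

The diagonal matrices whose entries are $a^{\mathrm{th}}$ roots of unity preserve $\Gamma$. So we only need to bound $\psi_\bt(W)$ for subspaces $W$ invariant under this group. Since $a<d<2a$, its weight spaces on forms of degree $d$ are of two kinds:
\begin{itemize}
\item[-] the lines $\langle x^\omega\rangle$, for $\omega$ in $\Omega=\{\omega\mid|\omega|=d,\ \omega_j<a\mbox{ for all }j\}$;
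\item[-] the $g$ spaces $x^\tau\langle x_0^a,\dots,x_n^a\rangle$, for $|\tau|=d-a$.
\end{itemize}
In particular, $|\Omega|=N-(n+1)g\ge(1-\theta)N$. An invariant $W$ has the form
\[
 W=\langle x^\omega\mid\omega\in\Omega_0\rangle\oplus\bigoplus_\tau W_\tau,\qquad\Omega_0\subset\Omega .
\]
Let $z=|\Omega|-|\Omega_0|$, and let $\rho$ be the dimension of the linear span of $\Omega_0$ in $\C^{n+1}$. Let $r$ and $r_0$ be the ranks of $W$ on $T_x$ and on $T_x^\Gamma$, for general $x\in\Gamma$.

There are finitely many sets $\Omega_0$. Also, any point with non-zero coordinates and any $\gamma$-dimensional space of tangent directions at it occur for some $E$. So, for the purpose of computing ranks on the monomials of $\Omega_0$, a general tangent space or flag of $\Gamma$ is a general one in $\P^n$.

\smallskip
\noindent{\it Step 1. We have $r\ge\rho$, $r_0\ge\min\{\rho,\gamma+1\}$ and $\dim W\le|\Omega_0|+rg$.}

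By Euler's formula, $T_x$ acts on a form $F$ through the vector $(x_j\partial F/\partial x_j)_{0\le j\le n}$. For $F=x^\omega$ this is a non-zero multiple of $\omega$, so $r\ge\rho$. The space $T^\Gamma_x$ pairs this vector with a general $(\gamma+1)$-dimensional subspace containing $(1,\dots,1)$. Since $|\omega|=d\ne0$, the second inequality follows.

For $F=x^\tau\sum\lambda_jx_j^a$, the vector is
\[
 x^\tau\Bigl(a\lambda_jx_j^a+\tau_j\sum_l\lambda_lx_l^a\Bigr)_j .
\]
The bracket is a linear function of $(\lambda_jx_j^a)_j$ with eigenvalues $a$ and $d$, so it is injective. Thus $\dim W_\tau\le r$ for every $\tau$.

\smallskip
\noindent{\it Step 2. Let $S$ be the total size of the special conditions, and let $R$ be the sum of their ranks on $W$. Then $S\le\eta N$ and $S-R\le5\eta z$.}

The first inequality follows from the definition of $\eta$. Let $\kappa$ be the size of one special condition minus its rank on $W$.

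Suppose that $n\to\infty$. The condition lies in a general $O^+$ of $\P^n$. Lemma~\ref{lem:single}~(iii), applied to the monomials of $\Omega_0$, gives
\[
 \kappa\le(3n+4)\frac{N-|\Omega_0|}{N}\le(3n+4)\frac zN+(3n+4)\theta .
\]
The last term is less than $1/2$, and $\kappa$ is an integer. Hence $\kappa\le2(3n+4)z/N$, and $S-R\le2\eta z$.

Suppose that $n$ is constant and that some $\kappa$ is positive. Then a non-zero functional of order at most $3$ at $x$ kills the monomials of $\Omega_0$. Equivalently, a non-zero polynomial of degree at most $3$ in $\omega_1,\dots,\omega_n$ vanishes on $\Omega_0$. So $|\Omega_0|=O(d^{n-1})=o(N)$, and $z\ge N/5$ by Lemma~\ref{lem:estimates}~(i). Thus $S-R\le\eta N\le5\eta z$.

\smallskip
\noindent{\it Step 3. Reduction to a convex combination.}

Put
\[
 \alpha=\min\Bigl\{\frac{r}{n+1},\frac{r_0}{\gamma+1}\Bigr\},\qquad
 \beta=\frac{r-(n+1)\alpha}{c}\ge0 .
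\]
Either $\beta=0$ or $\alpha+\beta=(r-r_0)/c$, so $\alpha+\beta\le1$. By Step 1, $\alpha\ge\alpha_0$, where $\alpha_0=\rho/(n+1)$.

The ranks of $\delta$, $T^\Gamma$ and $T$ on $W$ are at least $\alpha$, $\alpha(\gamma+1)$ and $\alpha(n+1)+\beta c$, respectively. Moreover, $rg=\alpha(N-|\Omega|)+\beta cg$. Therefore
\begin{align*}
 \psi_\bt(W)&\ge N-|\Omega_0|-rg+\alpha(|\bt|-S)+\beta pc+R\\
 &=(1-\alpha-\beta)N+\alpha|\bt|+\beta\bigl(h(d)+pc\bigr)+\Theta,
\end{align*}
where $\Theta=\alpha|\Omega|-|\Omega_0|+R-\alpha S$. It remains to show that $\Theta\ge0$. Step 2 gives two lower bounds:
\begin{align}
 \Theta&\ge\alpha_0(|\Omega|-\eta N)-|\Omega_0|,\label{eq:theta1}\\
 \Theta&\ge(1-5\eta)z-(1-\alpha_0)N.\label{eq:theta2}
\end{align}

\smallskip
\noindent{\it Step 4. We have $\Theta\ge0$.}

If $\rho=0$, use \eqref{eq:theta1}. If $\rho=n+1$, use \eqref{eq:theta2}. So let $1\le\rho\le n$. Then $\Omega_0$ lies in an affine space of dimension $\rho-1$, and it projects injectively to some $\rho-1$ of the coordinates. Hence
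\[
 |\Omega_0|\le\binom{d+\rho-1}{d}=N\prod_{j=0}^{d-1}\frac{\rho+j}{n+1+j}\le\alpha_0N\,\frac{\rho+1}{n+2}.
\]
If $n$ is constant, then $|\Omega_0|=o(N)$, and \eqref{eq:theta1} suffices. If $n\to\infty$ and $\rho\le n/2$, then $|\Omega_0|\le\alpha_0N/2$, and \eqref{eq:theta1} suffices again.

Finally, let $n\to\infty$ and $\rho>n/2$. Then
\[
 N-|\Omega_0|\ge(1-\alpha_0)N\Bigl(1+\frac{\rho}{n+2}\Bigr)\ge\frac43(1-\alpha_0)N .
\]
Since $1-\alpha_0\ge1/(n+1)$, we get $z\ge\bigl(\frac43-(n+1)\theta\bigr)(1-\alpha_0)N$. Both $(n+1)\theta$ and $\eta$ tend to zero, so \eqref{eq:theta2} gives $\Theta\ge0$.
\end{proof}

\begin{corollary}
\label{cor:gamma}
Take general conditions on $\Gamma$ of the above types and of total size $\Sigma$. Suppose that $p$ of them have type $T$ and that at most $m$ are special.
\begin{itemize}
\item[(i)] Let $p=0$. They are independent if $\Sigma\le h(d)-M^2$, and they span $V^\Gamma$ if $\Sigma\ge h(d)+M^2$.
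\item[(ii)] Let $p\ge g$. They are independent if $\Sigma\le N-M^2$, and they span $V$ if $\Sigma\ge N+2M^2$.
\end{itemize}
\end{corollary}
\begin{proof}
We combine Lemmas~\ref{lem:stationary} and~\ref{lem:fermat}. Leaving out the family $T$ gives (i). Since $h(d)+gc=N$, we also get the first half of (ii), and the second half when $p\ge g+M$.

Suppose that $g\le p<g+M$ and $\Sigma\ge N+2M^2$. Replacing each $T$ with $T^\Gamma$ leaves total size $\Sigma-pc\ge h(d)+M^2$. So the span contains $V^\Gamma$ by (i). It maps onto $V/V^\Gamma$ by Lemma~\ref{lem:normal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{prop:upper}, it suffices to show that $\dim U(s)\ge\min\{D_1,D_2,D_3\}$ for late terms of our sequence.

The summands of degree less than $a$ are contained in $U(0)$. In a summand of degree $a$, the $\delta_{y_j}$ span the annihilator of $F_1,\dots,F_c$. Each $T_{y_j}$ maps onto the $c$-dimensional quotient by this span, with kernel $T^\Gamma_{y_j}$.

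\smallskip
\noindent{\it Case 1: $k_0<3m$.}
Let $a\ge4$. Then $(k_0+k_1)M+3M^2=O(an^3)$. By Lemma~\ref{lem:estimates}~(iii), Proposition~\ref{prop:many} applies with $t=s$ to the summands of degree at least $a$. It gives $\dim U(s)=\min\{D_1,D_2\}$.

Let $a=3$, so that $n\to\infty$. Then \eqref{eq:k1} forces $d_i=4$ and $k_1\le3$. Hence $\sum e_i\le(\frac34+o(1))sn$, while $k_0=O(n^2)=o(s)$. We use $k_0$ tangent spaces to fill the cubic summands. By Theorem~\ref{th:noncritical}, the other $s-k_0$ fill the high summands. So $\dim U(s)=D_1$.

\smallskip
\noindent{\it Case 2: $k_0\ge3m$.}
Let $t_0=\min\{k_0,s\}$ and $t_1=s-t_0$. By Lemma~\ref{lem:estimates}~(iii), $t_0\ge3m$. We specialize the coordinates of the $u_j$ in the summands of degree $a$. For $j\le t_0$ we keep only the $j^{\mathrm{th}}$ of these coordinates, and for $j>t_0$ we keep none. This gives
\begin{equation}
\label{eq:reduce}
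 \dim U(s)\ge\sum_{d_l<a}N(d_l)+k_0s+t_0c+\dim U',
\end{equation}
where $U'$ is the following subspace of the sum of the high summands:
\[
 U'=\sum_{j\le s}\C^{k_1}\otimes\delta_{y_j}+\sum_{j\le t_0}u_j\otimes T^\Gamma_{y_j}+\sum_{j>t_0}u_j\otimes T_{y_j}.
\]
We claim that
\begin{equation}
\label{eq:claim}
 \dim U'\ge k_1s+
 \begin{cases}
 t_1c+\min\{s\gamma,\ \sum(h(d_i)-s)\}&\mbox{if }t_1\le\sum g_i,\\
 \min\{t_0\gamma+t_1n,\ \sum e_i\}&\mbox{if }t_1>\sum g_i.
 \end{cases}
\end{equation}
Substituted into \eqref{eq:reduce}, the first line gives $\min\{D_2,D_3\}$. In the second line $t_0=k_0$, and it gives $\min\{D_2,D_1\}$. So it remains to prove \eqref{eq:claim}.

Let $U''\subset U'$ be obtained by replacing every $T_{y_j}$ with $T^\Gamma_{y_j}$. It lies in $\bigoplus V_i^\Gamma$. By Lemma~\ref{lem:normal}, the first line of \eqref{eq:claim} follows from
\begin{equation}
\label{eq:pure}
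 \dim U''\ge k_1s+\min\Bigl\{s\gamma,\ \sum(h(d_i)-s)\Bigr\}.
\end{equation}

Suppose that $\gamma\ge2$. We apply Proposition~\ref{prop:pack} with $Z=\Gamma$ and $\mu_i=2M^2$, forming the $m$ triples from indices $j\le t_0$.
\begin{itemize}
\item[-] For \eqref{eq:pure}, take $b_i=s$ and $f_i=h(d_i)-s$. The hypothesis holds by Corollary~\ref{cor:gamma}~(i).
\item[-] For the second line of \eqref{eq:claim}, first send $g_i$ of the indices $j>t_0$ to each $V_i$ and keep them fixed. Then take $b_i=s+ng_i$ and $f_i=e_i-ng_i$. The hypothesis holds by Corollary~\ref{cor:gamma}~(ii).
\end{itemize}
In both cases $f_i\ge\mu_i$ by Lemma~\ref{lem:estimates}~(iv). This proves \eqref{eq:claim} for $\gamma\ge2$.

Suppose that $\gamma=1$. In characteristic zero, general simple and double points of an irreducible curve impose the maximal possible number of conditions on any linear system on that curve. Each $T^\Gamma_{y_j}$ has weight one, so splitting loses nothing, and \eqref{eq:pure} follows.

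For the second line of \eqref{eq:claim}, let $p_i^*=\lfloor(e_i-M^2)/n\rfloor$. Then $p_i^*\ge g_i$ by Lemma~\ref{lem:estimates}~(iv). Choose integers $p_i$ with
\[
 g_i\le p_i\le p_i^*,\qquad\sum p_i=\min\Bigl\{t_1,\sum p_i^*\Bigr\},
\]
and send $p_i$ of the spaces $T_{y_j}$ to $V_i$. They are independent by Corollary~\ref{cor:gamma}~(ii). By Lemma~\ref{lem:normal}, the forms that they annihilate restrict injectively to $\Gamma$.

Hence, if we also send $q_i$ of the spaces $T^\Gamma_{y_j}$ to $V_i$, the span there has dimension $s+\min\{np_i+q_i,e_i\}$. A suitable choice of the $q_i$ gives
\[
 \dim U'\ge k_1s+\min\Bigl\{t_0+n\sum p_i,\ \sum e_i\Bigr\}.
\]
If $\sum p_i=t_1$, this is the claim. Otherwise $p_i=p_i^*$ for all $i$. Then $\sum(e_i-np_i)\le k_1(M^2+n)\le t_0$, so the minimum equals $\sum e_i$, and the claim follows again.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
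All but finitely many pairs $(n,d)$ with $n\ge2$ and $d\ge4$ satisfy $N(d)\ge Cn^2(n+1)+M^2$. Take such a pair. For $s\ge Cn^2$, use Theorem~\ref{th:main}. For $s<Cn^2$, send all tangent spaces to a summand of degree $d$. They are independent there by Lemma~\ref{lem:single}~(i), so $\dim U(s)=D_2$. Together with Proposition~\ref{prop:upper}, this proves (i).

The generic rank is the least $s$ for which $D_2\ge D_1$ and $D_3\ge D_1$. These are the inequalities in (ii).
\end{proof}

\section{Conjecture}
\label{sec:conjecture}
We finish by comparing \eqref{eq:formula} with the known defective cases, most of which lie below the range of Theorem~\ref{th:main}.

\begin{remark}
\label{rem:classical}
The bound $D_3$ accounts for all of the following.
\begin{itemize}
\item[(i)] One quadric, with $2\le s\le n$. Here $a=1$, and $D_3=s(n+1)-\binom s2$ is the dimension of the variety of symmetric matrices of rank at most $s$.
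\item[(ii)] One quartic, with $(n,s)=(2,5)$, $(3,9)$ or $(4,14)$. Here $\Gamma$ is a quadric, and $D_3=14$, $34$ and $69$, respectively.
\item[(iii)] Two ternary cubics, with $s=5$. Here $\Gamma$ is a conic, and $D_3=19$.
\item[(iv)] The unbalanced cases of $\P^{k-1}\times\P^n$ embedded by $\cO(1,d)$. Here $a=d$, and $D_3=s(N(d)+k-s)$.
\end{itemize}
\end{remark}

\begin{remark}
Formula \eqref{eq:formula} does fail in some cases. Since $s=n+3$ general points lie on a rational normal curve, the proof of Proposition~\ref{prop:upper} gives
\[
 \dim U(n+3)\le(n+3)(n-1)+\sum_{i=1}^k(nd_i+1).
\]
This is smaller than $\min\{D_1,D_2,D_3\}$ for one cubic on $\P^4$, for five quadrics on $\P^3$, and for a quadric and a cubic on $\P^3$. The formula also fails for three quadrics on $\P^{2l+1}$ with $s=3l+2$ and $l\ge1$; see~\cite[Section 5]{AB}.
\end{remark}

In each of these failures, all the degrees are at most three. Together with Corollary~\ref{cor:all}, this leads us to the following conjecture, which we have not tested by computer:

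\begin{conjecture}
If $\max d_i\ge4$, then \eqref{eq:formula} holds for all $n\ge2$ and all $s$.
\end{conjecture}

For $k=1$, it is true by~\cite{AH} and Remark~\ref{rem:classical}~(ii). In general, Corollary~\ref{cor:all} reduces it to finitely many pairs $(n,\max d_i)$.

\begin{thebibliography}{99}
\bibitem{AB} H. Abo and M. C. Brambilla, {\it Secant varieties of Segre-Veronese varieties $\P^m\times\P^n$ embedded by $\cO(1,2)$}, Experiment. Math. {\bf 18} (2009), 369--384.
\bibitem{AB2} H. Abo and M. C. Brambilla, {\it On the dimensions of secant varieties of Segre-Veronese varieties}, Ann. Mat. Pura Appl. {\bf 192} (2013), 61--92.
\bibitem{ABGO} H. Abo, M. C. Brambilla, F. Galuppi and A. Oneto, {\it Non-defectivity of Segre-Veronese varieties}, arXiv:2406.20057.
\bibitem{AOP} H. Abo, G. Ottaviani and C. Peterson, {\it Induction for secant varieties of Segre varieties}, Trans. Amer. Math. Soc. {\bf 361} (2009), 767--792.
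\bibitem{Ad} B. \AA dlandsvik, {\it Varieties with an extremal number of degenerate higher secant varieties}, J. Reine Angew. Math. {\bf 392} (1988), 16--26.
\bibitem{AH} J. Alexander and A. Hirschowitz, {\it Polynomial interpolation in several variables}, J. Algebraic Geom. {\bf 4} (1995), 201--222.
\bibitem{An} E. Angelini, {\it A counterexample to a conjecture on simultaneous Waring identifiability}, arXiv:2304.03186.
\bibitem{AGMO} E. Angelini, F. Galuppi, M. Mella and G. Ottaviani, {\it On the number of Waring decompositions for a generic polynomial vector}, J. Pure Appl. Algebra {\bf 222} (2018), 950--965.
\bibitem{BG} V. Beorchia and F. Galuppi, {\it Generic identifiability of pairs of ternary forms}, arXiv:2106.13698.
\bibitem{BCC} A. Bernardi, E. Carlini and M. V. Catalisano, {\it Higher secant varieties of $\P^n\times\P^m$ embedded in bi-degree $(1,d)$}, J. Pure Appl. Algebra {\bf 215} (2011), 2853--2858.
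\bibitem{CaCh} E. Carlini and J. Chipalkatti, {\it On Waring's problem for several algebraic forms}, Comment. Math. Helv. {\bf 78} (2003), 494--517.
\bibitem{CJ} M. Catalano-Johnson, {\it The possible dimensions of the higher secant varieties}, Amer. J. Math. {\bf 118} (1996), 355--361.
\bibitem{CGG} M. V. Catalisano, A. V. Geramita and A. Gimigliano, {\it On the ideals of secant varieties to certain rational varieties}, J. Algebra {\bf 319} (2008), 1913--1931.
\bibitem{CR} C. Ciliberto and F. Russo, {\it Varieties with minimal secant degree and linear systems of maximal dimension on surfaces}, Adv. Math. {\bf 200} (2006), 1--50.
\bibitem{CQU} P. Comon, Y. Qi and K. Usevich, {\it Identifiability of an X-rank decomposition of polynomial maps}, SIAM J. Appl. Algebra Geom. {\bf 1} (2017), 388--414.
\bibitem{DK} M. Dole\v{z}\'alek and N. Ken, {\it Secant varieties of Segre-Veronese varieties $\P^m\times\P^n$ embedded by $\cO(1,2)$ are non-defective for $n\gg m^3$, $m\ge3$}, arXiv:2503.21972.
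\bibitem{Ev} L. Evain, {\it Computing limit linear series with infinitesimal methods}, arXiv:math/0407143.
\bibitem{Ga} F. Galuppi, {\it Collisions of fat points and applications to interpolation theory}, arXiv:1803.02746.
\bibitem{GO} F. Galuppi and A. Oneto, {\it Secant non-defectivity via collisions of fat points}, arXiv:2104.02522.
\bibitem{Ne} G. Nenashev, {\it A note on Fr\"oberg's conjecture for forms of equal degrees}, C. R. Math. Acad. Sci. Paris {\bf 355} (2017), 272--276.
\bibitem{Ra} R. Rado, {\it A theorem on independence relations}, Quart. J. Math. Oxford {\bf 13} (1942), 83--89.
\bibitem{BC} A. Taveira Blomenhofer and A. Casarotti, {\it Nondefectivity of invariant secant varieties}, arXiv:2312.12335.
\end{thebibliography}

\end{document}
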